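\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Gradient stability by mass transport]{Sharp gradient stability for
Hardy-Sobolev-Maz'ya inequalities by mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dai, Fu and Zhang that the deficit in
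the Hardy-Sobolev-Maz'ya inequality with weight $|y|^{-1}$, $y\in\R^k$, controls
the gradient distance to the extremals with the sharp exponent $\max\{2,p\}$.
The proof uses no spectral theory and treats all $1<p<n$ at once. A single
transport inequality identifies the extremals and replaces the non-degeneracy
of the linearized operator. A Hardy inequality, obtained from one test
function, supplies the compactness. The argument works for all $2\le k\le n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $2\le k\le n$ and $1<p<n$, and write $x=(y,z)\in\R^k\times\R^{n-k}$. This
paper concerns the Hardy-Sobolev-Maz'ya inequality \cite{BT}
\begin{equation}\label{hsm}
 S\|u\|_*\le\|Du\|_p,\qquad
 \|u\|_*:=\Big(\int_{\R^n}|y|^{-1}|u|^q\,\de x\Big)^{1/q},\qquad
 q=p_1^*:=\frac{p(n-1)}{n-p}.
\end{equation}
Here $u$ ranges over $D^{1,p}=\{u\in L^{p^*}(\R^n):Du\in L^p(\R^n)\}$, with
$p^*=\frac{np}{n-p}$, and $S=S(n,p,k)$ is the best constant. We ask how close a
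function that nearly gives equality must be to an extremal.

\subsection{Background on stability for Sobolev-type inequalities}
For the Sobolev inequality with $p=2$, this question was posed by Brezis and
Lieb \cite{BL} and answered by Bianchi and Egnell \cite{BE}. For general $p$,
estimates with non-sharp exponents are due to Cianchi, Fusco, Maggi and
Pratelli \cite{CFMP}, Figalli and Neumayer \cite{FN}, and Neumayer \cite{Nr}.
Figalli and Zhang \cite{FZ} found the sharp exponent $\max\{2,p\}$. More
recently, Ma, Zhang and Zhou \cite{MZZ} proved the analogue for the trace
inequality, and Zhou and Zou \cite{ZZ} determined how the constant in \cite{FZ}
depends on the dimension. All of these sharp results rest on a spectral gap for
the linearized operator.

For \eqref{hsm}, Secchi, Smets and Willem \cite{SSW} showed that there are
cylindrically symmetric extremals. Lin and Ma \cite{LM} computed them for
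$3\le k\le n-1$. In that range Dai, Fu and Zhang \cite{DFZ} established sharp
stability. Their proof goes through weighted compact embeddings, a spectral
analysis in two variables, and perturbed spectral gap estimates in three
separate ranges of $p$. We know of no other proof.

\subsection{The main result}
Let $\M$ be the set of functions
\[
 v_{a,\lambda,z'}(x)=a\lambda^{\frac{n-p}{p}}
 \big[(1+\lambda|y|)^2+|\lambda z-z'|^2\big]^{-\frac{n-p}{2(p-1)}},
 \qquad a\ne0,\ \lambda>0,\ z'\in\R^{n-k},
\]
and put $v:=v_{1,1,0}$. For $u\in D^{1,p}\setminus\{0\}$ define
\[
 \delta(u):=\frac{\|Du\|_p}{\|u\|_*}-S,\qquad
 d(u):=\inf_{w\in\M}\frac{\|D(u-w)\|_p}{\|Du\|_p}\le1 .
\]

\begin{theorem}\label{main}
Let $2\le k\le n$, $1<p<n$ and $\gamma=\max\{2,p\}$. There is $c=c(n,p,k)>0$
such that
\begin{equation}\label{stab}
 \delta(u)\ge c\,d(u)^\gamma\qquad\text{for all }u\in D^{1,p}\setminus\{0\}.
\end{equation}
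The exponent $\gamma$ cannot be lowered.
\end{theorem}

\begin{remark}
For $3\le k\le n-1$ this is the main theorem of \cite{DFZ}. The case $k=2$ was
left open there. We do not assume that the elements of $\M$ are the extremals;
this comes out of the proof. As in \cite{DFZ}, the constant $c$ is not explicit.
\end{remark}

\begin{remark}[Sharpness]\label{sharp}
Let $\varphi\in C_c^\infty(\R^n)$ be odd under $y\mapsto-y$, with
$\|D\varphi\|_p\le1$. Every $w\in\M$ is even in $y$, so $\varphi$ is the odd
part of $v+\varphi-w$. Hence $d(v+\varphi)\ge c\|D\varphi\|_p$. By parity, the
first variations of $\|D\cdot\|_p^p$ and $\|\cdot\|_*^q$ at $v$ in the direction
$\varphi$ vanish. Thus $\|v+\varphi\|_*\ge\|v\|_*$ by convexity. Since
$\delta(v)=0$ (Proposition \ref{transport}), Lemma \ref{breg} gives
\[
 \delta(v+\varphi)\le C\int(|Dv|+|D\varphi|)^{p-2}|D\varphi|^2\,\de x .
\]
Fix such a function $\varphi_0\ne0$ and let $t>0$ be small. For
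$\varphi=t\varphi_0$ we get $d\ge ct$ and $\delta\le Ct^2$, which excludes
exponents below $2$. If $p>2$, take $\varphi=tL^{(n-p)/p}\varphi_0(Lx)$. Then
$\|D\varphi\|_p$ does not depend on $L$, while $\|D\varphi\|_2\to0$ as
$L\to\infty$. Since $Dv$ is bounded, for large $L$ we get $d\ge ct$ and
$\delta\le Ct^p$, which excludes exponents below $p$.
\end{remark}

\subsection{Main ideas of the proof}
We keep the outer scheme of \cite{BE,FZ}. If \eqref{stab} fails, there are
functions $u_j=v+\eps_j\psi_j$ with $\delta(u_j)=o(\eps_j^2)$, where $\eps_j^2$
is the Taylor remainder of the $p$-energy and $\psi_j$ is orthogonal to the
dilation and translation modes. A subsequence of $\psi_j$ has a limit $\psi$.
Two facts then give a contradiction.
\begin{itemize}
\item \emph{The limit $\psi$ vanishes.} The field $e=(y/|y|,0)$ has divergence
$(k-1)/|y|$. Adding it to the Brenier map $T$ from $u^{p^*}$ to $v^{p^*}$ proves
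\eqref{hsm} with three remainder terms. These force $(T_j-x)/\eps_j$ to converge
to an infinitesimal dilation and $z$-translation. The Monge-Amp\`ere equation
shows that $\psi$ is the corresponding mode, so $\psi=0$ by orthogonality.
\item \emph{If $\psi=0$, the Taylor remainder of $\|u_j\|_*^q$ is $o(\eps_j^2)$.}
Testing $-\Delta_pv\ge0$ with $v\,h(\eps_j\psi_j/v)$, for a suitable convex $h$,
reduces this to Rellich's theorem in $W^{1,1}$.
\end{itemize}
The second variation never appears.

The transport method is that of Cordero-Erausquin, Nazaret and Villani
\cite{CNV}. Shifting $T$ by a unit vector is Nazaret's idea for the trace
inequality \cite{Na}, where the vector is constant; see also \cite{MN}. The
deficit in the arithmetic-geometric mean inequality was used to control $DT$ by
Figalli, Maggi and Pratelli \cite{FMP}. From \cite{FZ} we take the normalization
by the nonlinear energy, the splitting of a perturbation at height $v$, and the
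variational choice of the nearby extremal. Section \ref{sec2} replaces the
Orlicz-type Poincar\'e inequalities and compactness lemmas of \cite{FZ,DFZ}.
Exact Taylor remainders are also used in \cite{MZZ,ZZ}, and \cite{ZZ} uses the
test function above with $h(t)=|t|^p$ and $h(t)=t^2$. The main point of the
present proof is that linearizing the transport remainders can take the place
of the spectral gap.

Besides the Sobolev and Rellich theorems, we quote three classical results: the
Brenier-McCann theorem, the strong minimum principle for $p$-supersolutions, and
the Brezis-Lieb lemma. Each is stated where it is used.

\subsection{Structure of the paper}
Section \ref{sec2} contains the Hardy inequality and the compactness it yields.
Section \ref{sec3} contains the transport inequality and its rigidity. Theorem
\ref{main} is proved in Section \ref{sec4}. Appendix \ref{appA} treats minimizing
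sequences, and Appendix \ref{appB} records two elementary lemmas.

\medskip
\noindent\textbf{Notation.}
Constants $c,C>0$ depend only on $n,p,k$ unless stated otherwise, and $a\sim b$
means $cb\le a\le Cb$. Integrals are over $\R^n$ and with respect to $\de x$
unless indicated. We set
\[
 p'=\tfrac p{p-1},\quad \beta=\tfrac{n-p}{p-1},\quad m=\min\{2,p\},\quad
 R(x)=\sqrt{(1+|y|)^2+|z|^2},
\]
so that $v=R^{-\beta}$. For $\xi\in\R^n$, $\xi_y$ is its component in $\R^k$.
The group $\G$ consists of the maps
$u\mapsto\lambda^{(n-p)/p}u(\lambda y,\lambda z-z')$. It preserves
$\|Du\|_p$, $\|u\|_{p^*}$, $\|u\|_*$, $\delta$ and $d$. The tangent space at $v$
to the orbit $\G v=\{v_{1,\lambda,z'}\}$ is
\[
 \Z=\Big\{\big(\tau x+(0,z_0)\big)\cdot Dv+\tfrac{n}{p^*}\,\tau v:\
 \tau\in\R,\ z_0\in\R^{n-k}\Big\}.
\]

\section{Compactness Results}\label{sec2}
We begin with some identities. The exponents satisfy
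\[
 (q-1)p'=p^*,\qquad \beta q=p'(n-1)>n,\qquad \frac qp-1=\frac1\beta .
\]
In particular $J:=\int v^q<\infty$. From $|x+e|=R$ and $DR=(x+e)/R$ we get
\begin{equation}\label{idv}
\begin{gathered}
 |Dv|=\beta v/R,\qquad |Dv|^p=\beta^pv^q,\qquad v^{p^*}R^{p'}=v^q,\\
 |Dv|^{p-2}Dv=-\beta^{p-1}v^{q-1}(x+e),\qquad v^{q-1}=R^{-n}.
\end{gathered}
\end{equation}
Thus $|\zeta|/v$ is bounded for every $\zeta\in\Z$. Since $k\ge2$, we have
$\dv e=(k-1)/|y|$ in distributions, and so
\begin{equation}\label{dive}
 (k-1)\int|y|^{-1}F=-\int e\cdot DF\qquad\text{for }F\in W^{1,1}(\R^n).
\end{equation}
Taking $F=|u|^q$ with $u\in C_c^\infty$ gives
$(k-1)\|u\|_*^q\le q\|u\|_{p^*}^{q-1}\|Du\|_p$, so $S>0$ by the Sobolev
inequality. Also, $\dv(R^{-n}(x+e))=(k-1)R^{-n}/|y|$. Hence
\begin{equation}\label{EL}
 -\Delta_pv=\Lambda|y|^{-1}v^{q-1},\qquad\Lambda:=(k-1)\beta^{p-1},
\end{equation}
weakly against all test functions in $D^{1,p}$. Testing with $v$ gives
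\begin{equation}\label{norms}
 \|Dv\|_p^p=\beta^pJ=\Lambda\|v\|_*^q,\qquad (k-1)\|v\|_*^q=\beta J .
\end{equation}

\subsection{A Hardy inequality for the remainder}
For $r>1$ let $\B_r(a,b)=|a+b|^r-|a|^r-r|a|^{r-2}a\cdot b$. For
$\varphi\in D^{1,p}$ put
\[
 E(\varphi)=\int\B_p(Dv,D\varphi),\qquad
 N(\varphi)=\int|y|^{-1}\B_q(v,\varphi),\qquad
 f=\frac\varphi v,\qquad\sigma=\frac{|D\varphi|}{|Dv|}.
\]
Note that $|Df|\le\beta R^{-1}(\sigma+|f|)$. Let $h$ be the convex $C^1$ function
\[
 h(t)=\tfrac12t^2\quad(|t|\le1),\qquad
 h(t)=\tfrac12+\tfrac1p(|t|^p-1)\quad(|t|>1),
\]
whose properties are listed in Lemma \ref{hlem}. By Lemma \ref{breg},
$E(\varphi)\sim\int v^qh(\sigma)$. If $0<E(\varphi)\le1$ and
$\tau=E(\varphi)^{1/\gamma}$, then
$(\sigma/\tau)^p\le C(1+h(\sigma/\tau))\le C(1+\tau^{-\gamma}h(\sigma))$.
Integrating against $v^q$ gives
\begin{equation}\label{coer}
 \|D\varphi\|_p^\gamma\le CE(\varphi)\qquad\text{whenever }E(\varphi)\le1 .
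\end{equation}

\begin{lemma}\label{hardy}
For all $\varphi\in D^{1,p}$ we have
$\int v^q\big(h(f)+h(\sigma)\big)\le CE(\varphi)$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume $\varphi\in C_c^\infty$. Testing
\eqref{EL} with $v\,h(f)\ge0$ gives
\[
 0\le\int|Dv|^p\big(h(f)-fh'(f)\big)+\int h'(f)|Dv|^{p-2}Dv\cdot D\varphi .
\]
By \eqref{idv} and Lemma \ref{hlem},
\[
 (m-1)\int v^qh(f)\le\int v^q|h'(f)|\sigma
 \le\frac{m-1}2\int v^qh(f)+C\int v^qh(\sigma).\qedhere
\]
\end{proof}

\subsection{Normalized perturbations}

\begin{proposition}\label{comp}
Let $\varphi_j\in D^{1,p}\setminus\{0\}$ and $\eps_j:=E(\varphi_j)^{1/2}\to0$.
Along a subsequence, $\psi_j:=\varphi_j/\eps_j$ converges a.e.\ and in
$L^1(|y|^{-1}v^{q-1}\de x)$ to a function $\psi$. If $\psi=0$, then
$N(\varphi_j)=o(\eps_j^2)$ along this subsequence.
\end{proposition}

\begin{proof}
By Lemma \ref{hardy}, the functions $F_j=\eps_j^{-2}v^qh(f_j)$ and
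$G_j=\eps_j^{-2}v^qh(\sigma_j)$ are bounded in $L^1(\R^n)$. By Lemma
\ref{hlem}, for every $\eta\in(0,1)$,
\[
 |DF_j|\le C\eps_j^{-2}R^{-1}v^q\big(h(f_j)+|h'(f_j)|\sigma_j\big)
 \le R^{-1}(C_\eta F_j+\eta G_j).
\]
So $F_j$ is bounded in $W^{1,1}(\R^n)$, and \eqref{dive} gives
\begin{equation}\label{Fj}
 \int|y|^{-1}F_j\le C\eta+C_\eta\int R^{-1}F_j .
\end{equation}
For $\eps\le1$ we have $|t/\eps|^m\le C(1+\eps^{-2}h(t))$, as one sees by
considering $|t|\le1$ and $|t|>1$. Therefore $\psi_j$ is bounded in
$W^{1,m}_{\rm loc}$, and $\psi_j/v$ is bounded in $L^m$ of the finite measure
$|y|^{-1}v^q\de x$. Since $m>1$, the theorems of Rellich and Vitali give the
first assertion.

Suppose $\psi=0$. Then $F_j\to0$ a.e., hence in $L^1_{\rm loc}$ by Rellich's
theorem. As $R\to\infty$ at infinity, $\int R^{-1}F_j\to0$. Since $\eta$ is
arbitrary, \eqref{Fj} yields $\int|y|^{-1}F_j\to0$. By Lemma \ref{breg},
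$\B_q(1,t)\le C\big(h(t)+(|t|-1)_+^q\big)$, so
\[
 N(\varphi_j)\le C\eps_j^2\int|y|^{-1}F_j+C\|(|\varphi_j|-v)_+\|_*^q .
\]
On $\{|f_j|>1\}$ we have $(1+\sigma_j)^p\le C(h(f_j)+h(\sigma_j))$. Thus
\eqref{hsm} and Lemma \ref{hardy} give
\[
 \|(|\varphi_j|-v)_+\|_*^p\le C\int_{\{|f_j|>1\}}v^q(1+\sigma_j)^p\le C\eps_j^2 .
\]
Since $q>p$, we conclude that $N(\varphi_j)=o(\eps_j^2)$.
\end{proof}

\section{Transport Estimates}\label{sec3}

\subsection{The inequality with remainder terms}
Call $u\in D^{1,p}$ \emph{admissible} if it is lower semicontinuous, positive
everywhere, and $\|u\|_{p^*}=\|v\|_{p^*}$. Multiples of continuous admissible
functions are dense among the nonnegative functions in $D^{1,p}$: approximate by
a nonnegative test function and add a small multiple of $v$.

Let $u$ be admissible. The Brenier-McCann theorem \cite{Br,Mc1,Mc2} (see also
\cite{CNV}) provides a convex function $\Phi$ whose gradient $T=D\Phi$ pushes
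$u^{p^*}\de x$ forward to $v^{p^*}\de x$. It also asserts the Monge-Amp\`ere
equation
\begin{equation}\label{MA}
 \omega:=(\det H)^{1/n}=\big(u/v(T)\big)^{p^*/n}\qquad\text{a.e.},
\end{equation}
where $D^2\Phi=H\,\de x+H_s$ is the Lebesgue decomposition of the distributional
Hessian, a nonnegative matrix-valued measure. Since $u>0$, the function $\Phi$ is
finite on $\R^n$, so $T$ is locally bounded. With $e=e(x)$, put
\[
 X=\frac{Du}\beta,\qquad W=u^{q-1}(T+e),\qquad
 Y=\frac{|X|^p}p+\frac{|W|^{p'}}{p'}+X\cdot W\ge0 .
\]
Observe that
\begin{equation}\label{angle}
 R(T)^2-|T+e|^2=2(|T_y|-T\cdot e)\ge0 .
\end{equation}

\begin{proposition}\label{transport}
We have $\delta(v)=0$. If $u$ is admissible and $\delta(u)\le1$, then
\begin{gather}
 \int u^q\,\de\big|D^2\Phi-\omega I\,\de x\big|\le C\delta(u)^{1/2},\label{rem1}\\
 \int Y+\int u^{p^*}\big(R(T)^{p'}-|T+e|^{p'}\big)\le C\delta(u).\label{rem2}
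\end{gather}
\end{proposition}

\begin{proof}
Let $u$ be any admissible function. The push-forward property, \eqref{idv} and
\eqref{MA} give
\begin{equation}\label{push}
 \int u^{p^*}R(T)^{p'}=J,\qquad
 \int u^q\omega=\int u^{p^*}v(T)^{-p^*/n}=J .
\end{equation}
In particular $W\in L^{p'}$. Let $\chi_L=\chi(\cdot/L)$, where
$0\le\chi\in C_c^\infty$ equals $1$ on the unit ball. The function
$F=\chi_Lu^q\in W^{1,1}$ is nonnegative, lower semicontinuous and compactly
supported. Mollifying it and using Fatou's lemma, we get
$\int F\,\de\Delta\Phi\le-\int DF\cdot T$. Add \eqref{dive} and let
$L\to\infty$. The term containing $D\chi_L$ is at most
$\|D\chi\|_n\|u\|_{L^{p^*}(|x|>L)}\|W\|_{p'}\to0$. Therefore
\begin{equation}\label{ibp}
 \int u^q\,\de\Delta\Phi+(k-1)\|u\|_*^q\le-\beta q\int X\cdot W .
\end{equation}
By \eqref{push} and the arithmetic-geometric mean inequality,
\[
 I_1:=\int u^q\,\de\Delta\Phi-nJ
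 =\int u^q(\tr H-n\omega)+\int u^q\,\de(\tr H_s)\ge0 .
\]
Let $I_2,I_3\ge0$ be the two integrals in \eqref{rem2}, so that
$\int|W|^{p'}=J-I_3$. Put $\alpha_1=\|Du\|_p/\|Dv\|_p$ and
$\alpha_2=\|u\|_*/\|v\|_*$. Using the definition of $Y$, the identity
$\beta q=p'(n-1)$ and \eqref{norms}, we rewrite \eqref{ibp} as
\[
 I_1+\beta qI_2+(n-1)I_3
 \le\beta J\Big(\frac qp\alpha_1^p-\alpha_2^q\Big)-J
 \le J\Big[\Big(\frac{\alpha_1}{\alpha_2}\Big)^{\beta q}-1\Big].
\]
The last step is Young's inequality for the product
$\alpha_2^p\cdot(\alpha_1/\alpha_2)^p$, with exponents $q/p$ and $\beta q/p$.
Hence $\alpha_1\ge\alpha_2$, that is, $\delta(u)\ge\delta(v)$. By density and
$\delta(|u|)=\delta(u)$, this holds for all $u\ne0$, so $\delta(v)=0$.
Consequently $\alpha_1/\alpha_2=1+\delta(u)/S$, and $I_1+I_2+I_3\le C\delta(u)$
when $\delta(u)\le1$. This proves \eqref{rem2}.

Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $H$. Replacing both $\mu_1$
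and $\mu_n$ by $\sqrt{\mu_1\mu_n}$ does not change the product, so
$\tr H-n\omega\ge(\sqrt{\mu_n}-\sqrt{\mu_1})^2$. Since $\mu_1\le\omega\le\mu_n$,
in operator norm
\[
 |H-\omega I|\le\mu_n-\mu_1\le2(\tr H)^{1/2}(\tr H-n\omega)^{1/2}.
\]
Also $|H_s|\le\tr H_s$. By the Cauchy-Schwarz inequality, the left side of
\eqref{rem1} is at most $2(nJ+I_1)^{1/2}I_1^{1/2}+I_1$.
\end{proof}

\subsection{Rigidity}
Let $\Omega=\{y\ne0\}$. This set is connected because $k\ge2$.

\begin{lemma}\label{affine}
Let $\xi\in L^1_{\rm loc}(\Omega;\R^n)$ and $\ell\in L^1_{\rm loc}(\Omega)$.
Suppose that $D\xi=\ell I$ in distributions and that $\xi_y$ is parallel to $y$
a.e. Then $\ell$ equals a constant $\tau$, and $\xi=\tau x+(0,z_0)$ for some
$z_0\in\R^{n-k}$.
\end{lemma}

\begin{proof}
Given $i$, choose $l\ne i$. Then
$\partial_i\ell=\partial_i\partial_l\xi_l=\partial_l\partial_i\xi_l=0$. So
$\xi=\tau x+(y_0,z_0)$, and $y_0$ is parallel to almost every $y\in\R^k$.
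Hence $y_0=0$.
\end{proof}

\begin{corollary}\label{class}
If $u\ge0$, $\|u\|_{p^*}=\|v\|_{p^*}$ and $\delta(u)=0$, then $u\in\G v$.
\end{corollary}

\begin{proof}
The Euler-Lagrange equation gives $-\Delta_pu\ge0$ weakly. A nonnegative weak
$p$-supersolution on $\R^n$ that is not identically zero has a lower
semicontinuous representative that is positive everywhere
\cite[Chapters 3 and 7]{HKM}. So $u$ is admissible. By \eqref{rem1},
$DT=\omega I$. By \eqref{rem2} and \eqref{angle}, $T_y$ is parallel to $y$.
Lemma \ref{affine} and \eqref{MA} give $u=\tau^{n/p^*}v(\tau x+(0,z_0))$ with
$\tau>0$.
\end{proof}

The next proposition is the first-order version of this corollary. It takes the
place of the non-degeneracy theorem.

\begin{proposition}\label{rigid}
Let $u_j=v+\varphi_j$ be continuous and admissible, with
$0<\eps_j:=E(\varphi_j)^{1/2}\to0$ and $\delta(u_j)=o(\eps_j^2)$. If
$\varphi_j/\eps_j\to\psi$ in $L^1_{\rm loc}$, then $\psi\in\Z$.
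\end{proposition}

\begin{proof}
We take $j$ large and drop it from the notation. Fix a ball $B\Subset\Omega$,
and let $B'$ be the concentric ball whose radius is larger by $2$. Constants may
now depend on $B$. On $B'$ we have $v\sim|Dv|\sim1$. Let
$A=\{|f|>\frac14\}\cup\{\sigma>\frac14\}$. Lemma \ref{hardy} gives
\begin{equation}\label{bad}
 \int_{B'\cap A}(1+|f|+\sigma)+\int_{B'\setminus A}(f^2+\sigma^2)\le C\eps^2 .
\end{equation}

\emph{Step 1: $|T|\le C$ a.e.\ in $B$.}
By \eqref{push}, $\int_{B'\setminus A}|T|^{p'}\le C$. Let $x\in B$ be a point
where $\Phi$ is differentiable and $T(x)\ne0$. By \eqref{bad}, at least half of
the ball with center $x+T(x)/|T(x)|$ and radius $\frac12$ lies outside $A$. So
this ball contains a point $x'$ of differentiability with $|T(x')|\le C$. Since
$T$ is monotone,
\[
 \tfrac12|T(x)|\le T(x)\cdot(x'-x)\le T(x')\cdot(x'-x)\le C .
\]

\emph{Step 2: size and direction of $T-x$.}
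Let $W_0=-|X|^{p-2}X$, so that $p'Y=\B_{p'}(W_0,W-W_0)$. On $B\setminus A$ we
have $|W_0|\sim1$ and $|W|\le C$. Hence $|W-W_0|^2\le CY$ there, by Lemma
\ref{breg}. On the same set, \eqref{idv} and Step 1 give
\[
 W_0=v^{q-1}(x+e)+O(\sigma),\qquad W=v^{q-1}(T+e)+O(|f|).
\]
Thus $|T-x|^2\le C(Y+f^2+\sigma^2)$ on $B\setminus A$.

Next, let $\Pi\xi$ denote the component of $\xi_y$ orthogonal to $y$. By
\eqref{angle} and Step 1, on $B$ we have
\[
 |\Pi(T-x)|^2=|T_y|^2-(T\cdot e)^2\le C\big(R(T)^2-|T+e|^2\big)
 \le C\big(R(T)^{p'}-|T+e|^{p'}\big).
\]
The last inequality holds because $R(T)\ge1$ and $1-t^2\le C(1-t^{p'})$ on
$[0,1]$. We now use \eqref{rem2} and \eqref{bad} on $B\setminus A$. On $B\cap A$
we use Step 1 and $|B\cap A|\le C\eps^2$. The result is
\begin{equation}\label{Tx}
 \int_B|T-x|^2\le C\eps^2,\qquad\int_B|\Pi(T-x)|=o(\eps).
\end{equation}

\emph{Step 3: the linearized Monge-Amp\`ere equation.}
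Let $\theta=\min\{1,(2-4|f|)_+\}$. This continuous function equals $1$ outside
$A$ and vanishes where $|f|\ge\frac12$. By \eqref{bad},
$\|1-\theta\|_{W^{1,1}(B)}\le C\eps^2$. Fix $\chi\in C_c^\infty(B)$, on which the
error terms below may depend. Integration by parts and Step 1 give
\[
 \int\chi(1-\theta)\,\de D^2\Phi=-\int T\otimes D\big(\chi(1-\theta)\big)
 =O(\eps^2).
\]
Where $\theta\ne0$ we have $u\ge v/2$. So \eqref{rem1} implies
\begin{equation}\label{hess}
 \int\chi\,\de D^2\Phi=\Big(\int\chi\theta\omega\Big)I+o(\eps).
\end{equation}
The function $v$ is smooth near $\overline B$, and $T$ is bounded on $B$. Hence
$v(T)\sim1$ and $v(T)=v+Dv\cdot(T-x)+O(|T-x|^2)$ on $B$. On
$B\cap\{\theta\ne0\}$, equation \eqref{MA} therefore gives
\[
 \omega=1+\ell+O(f^2+|T-x|^2),\qquad
 \ell:=\frac{p^*}n\,\frac{\varphi-Dv\cdot(T-x)}v .
\]
By \eqref{bad} and \eqref{Tx}, the integrals $\int_B\theta(f^2+|T-x|^2)$ and
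$\int_B(1-\theta)(1+|\ell|)$ are $O(\eps^2)$. Thus \eqref{hess} becomes
\begin{equation}\label{lin}
 -\int(T-x)\otimes D\chi=\Big(\int\chi\ell\Big)I+o(\eps).
\end{equation}

\emph{Step 4: passage to the limit.}
By \eqref{Tx}, a subsequence of $(T_j-x)/\eps_j$ converges weakly in
$L^2_{\rm loc}(\Omega)$ to a field $\xi$ with $\Pi\xi=0$. Dividing \eqref{lin} by
$\eps_j$, we obtain
\[
 D\xi=\frac{p^*}n\,\frac{\psi-Dv\cdot\xi}v\,I\qquad\text{in }\Omega .
\]
By Lemma \ref{affine}, $\xi=\tau x+(0,z_0)$ and
$\psi=\xi\cdot Dv+\frac n{p^*}\tau v\in\Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

\subsection{Two preliminary lemmas}

\begin{lemma}[Compactness]\label{qual}
Let $u_j$ be admissible with $\delta(u_j)\to0$. Along a subsequence there are
$g_j\in\G$ such that $g_ju_j\to v$ in $D^{1,p}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{cc} to $u_j/\|u_j\|_*$ and renormalize in $L^{p^*}$. The limit
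lies in $\G v$ by Corollary \ref{class}. One more element of $\G$ moves it to $v$.
\end{proof}

\begin{lemma}[Orthogonality]\label{orth}
For every positive $u\in D^{1,p}$ there is $g\in\G$ such that
$E(gu-v)\le E(u-v)$ and
\begin{equation}\label{perp}
 \int|y|^{-1}v^{q-2}\zeta\,(gu-v)=0\qquad\text{for all }\zeta\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $P(w)=\int|y|^{-1}w^{q-1}u>0$ for $w\in\G v$. By \eqref{EL},
\[
 E(gu-v)=\|Du\|_p^p+(p-1)\|Dv\|_p^p-p\Lambda P(g^{-1}v).
\]
As $|\log\lambda|+|z'|\to\infty$, the functions $v_{1,\lambda,z'}^{q-1}$ tend to
$0$ pointwise in $\Omega$ and stay bounded in $L^{q/(q-1)}(|y|^{-1}\de x)$. So
they tend to $0$ weakly, and $P(v_{1,\lambda,z'})\to0$. Hence $P$ attains its
maximum at some $g^{-1}v$, and this $g$ satisfies $E(gu-v)\le E(u-v)$.

The function $(\lambda,z')\mapsto\int|y|^{-1}v_{1,\lambda,z'}^{q-1}\,gu$ is then
maximal at $(1,0)$, while $\|v_{1,\lambda,z'}\|_*^q$ is constant. Differentiating
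both at $(1,0)$ gives \eqref{perp}. We may differentiate under the integrals
because $v_{1,\lambda,z'}$ and its derivatives in $(\lambda,z')$ are $O(v)$ near
$(1,0)$.
\end{proof}

\subsection{Proof of the main result}
Sharpness was shown in Remark \ref{sharp}, so it remains to prove \eqref{stab}.

\emph{Step 1: nonnegative functions.}
By density and homogeneity it suffices to treat continuous admissible
functions. If \eqref{stab} fails for these, there is a sequence $u_j$ of them
with $\delta(u_j)<j^{-1}d(u_j)^\gamma$. In particular $\delta(u_j)\to0$ and
$u_j\ne v$. By Lemmas \ref{qual} and \ref{orth}, we may assume that
$\varphi_j=u_j-v$ satisfies
\[
 0<\eps_j^2:=E(\varphi_j)\to0,\qquad
 \int|y|^{-1}v^{q-2}\zeta\varphi_j=0\quad\text{for all }\zeta\in\Z .
\]
By \eqref{coer}, $u_j\to v$ in $D^{1,p}$ and $d(u_j)^\gamma\le C\eps_j^2$. Hence
$\delta(u_j)=o(\eps_j^2)$.

Let $\psi$ be the limit given by Proposition \ref{comp}. Proposition \ref{rigid}
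shows that $\psi\in\Z$. We may therefore take $\zeta=\psi$ above, divide by
$\eps_j$ and pass to the limit. This gives $\int|y|^{-1}v^{q-2}\psi^2=0$. So
$\psi=0$, and $N(\varphi_j)=o(\eps_j^2)$ by Proposition \ref{comp}.

Put $b_j=\int|y|^{-1}v^{q-1}\varphi_j$. By \eqref{EL} and the definitions of $E$
and $N$,
\[
 \|Du_j\|_p^p=\|Dv\|_p^p+p\Lambda b_j+\eps_j^2,\qquad
 \|u_j\|_*^q=\|v\|_*^q+qb_j+N(\varphi_j).
\]
Since $\delta(v)=0$, \eqref{norms} gives $S^p=\Lambda\|v\|_*^{q-p}$. By the
concavity of $t\mapsto t^{p/q}$,
\[
 S^p\|u_j\|_*^p\le\|Dv\|_p^p+p\Lambda b_j+\frac pq\Lambda N(\varphi_j).
\]
Therefore
\[
 C\delta(u_j)\ge\|Du_j\|_p^p-S^p\|u_j\|_*^p
 \ge\eps_j^2-\frac pq\Lambda N(\varphi_j)=(1-o(1))\eps_j^2 .
\]
This contradicts $\delta(u_j)=o(\eps_j^2)$.

\emph{Step 2: general functions.}
We separate positive and negative parts in the standard way (compare
\cite{CFMP,ZZ}). We may assume that $\|u\|_*=1$, $\delta(u)\le1$ and
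$\|u_-\|_*\le\|u_+\|_*$. By concavity,
\[
 1=(\|u_+\|_*^q+\|u_-\|_*^q)^{p/q}\le\|u_+\|_*^p+\frac pq\|u_-\|_*^p .
\]
Applying \eqref{hsm} to $u_+$ and $u_-$, we get
\[
 \Big(1-\frac pq\Big)\|Du_-\|_p^p\le\|Du\|_p^p-S^p\le C\delta(u).
\]
Since $\delta(|u|)=\delta(u)$ and $\gamma\ge p$, Step 1 now gives
\[
 d(u)\le d(|u|)+\frac{2\|Du_-\|_p}{\|Du\|_p}
 \le C\delta(u)^{1/\gamma}+C\delta(u)^{1/p}\le C\delta(u)^{1/\gamma}.
\]
This proves Theorem \ref{main}. \qed

\appendix
\section{Concentration-Compactness}\label{appA}
The following statement is of a type that goes back to Lions \cite{Li}; see also
\cite{BT,DFZ}. We prove it directly, using a decomposition into cells of the kind
found in \cite{TF}, followed by a truncation.

\begin{theorem}\label{cc}
Let $\|u_j\|_*=1$ and $\|Du_j\|_p\to S$. Along a subsequence there are
$g_j\in\G$ such that $g_ju_j$ converges in $D^{1,p}$.
\end{theorem}

\begin{proof}
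\emph{A nonzero weak limit.}
Let $s=1+q/p'$, so that $p<s<q$. The field $|y|^{-1/p'}e$ has divergence
$(k-1-\frac1{p'})|y|^{-1-1/p'}$, and the coefficient is positive. Integration by
parts and H\"older's inequality give
\[
 \int|y|^{-1-1/p'}|u|^s\le C\|u\|_*^{q/p'}\|Du\|_p ,
\]
first for $u\in C_c^\infty$ and then for $u\in D^{1,p}$. The left side is
invariant under $\G$. Let $K_0=\{1<|y|<2\}\times(0,1)^{n-k}$. The cells
$K=2^i(K_0+(0,l))$, with $i\in\mathbb Z$ and $l\in\mathbb Z^{n-k}$, tile $\R^n$
up to a null set. Put $a_K=(\int_K|y|^{-1}|u_j|^q)^{1/q}$. The Sobolev inequality
on $K_0$, transferred to $K$ by $\G$, gives
\[
 a_K^s\le C\Big(\int_K|Du_j|^p\Big)^{s/p}+C\int_K|y|^{-1-1/p'}|u_j|^s .
\]
Hence $\sum_Ka_K^s\le C$. Since $\sum_Ka_K^q=1$ and $s<q$, some cell has
$a_K\ge c$. After applying an element of $\G$, this cell is $K_0$. As $q<p^*$,
Rellich's theorem shows that a subsequence of $u_j$ converges weakly and a.e.\ to
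some $u\ne0$. Let $t=\|u\|_*^q\in(0,1]$.

\emph{Strong convergence.}
The Brezis-Lieb lemma \cite{BL83} states that, for a bounded sequence in $L^q$ of
any measure that converges a.e., $\|u_j\|^q-\|u_j-u\|^q\to\|u\|^q$. So
$\|u_j-u\|_*^q\to1-t$. Let $A_j=\{|u_j-u|>v\}$ and $w_j=(|u_j-u|-v)_+$. By
dominated convergence, $\|\min\{|u_j-u|,v\}\|_*\to0$, and hence
$\|w_j\|_*^q\to1-t$. Since $\mathbf 1_{A_j}\to0$ a.e., we also have
\[
 \|Dw_j\|_p\le\|Du_j\|_{L^p(A_j)}+o(1),\qquad
 (1-\mathbf 1_{A_j})Du_j\rightharpoonup Du\ \text{ in }L^p .
\]
Splitting $\int|Du_j|^p$ over $A_j$ and its complement and using \eqref{hsm}, we
obtain
\[
 S^p\ge\|Du\|_p^p+S^p(1-t)^{p/q}\ge S^p\big(t^{p/q}+(1-t)^{p/q}\big).
\]
As $p<q$, this forces $t=1$ and $\|Du\|_p=S$. The uniform convexity of $L^p$ now
gives $Du_j\to Du$ in $L^p$.
\end{proof}

\section{Some elementary inequalities}\label{appB}
Both lemmas are standard.

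\begin{lemma}\label{breg}
For $r>1$ and vectors $a\ne0$ and $b$, we have
$\B_r(a,b)\sim(|a|+|b|)^{r-2}|b|^2$, with constants depending only on $r$ and the
dimension. In particular, $\B_p(a,b)\sim|a|^ph(|b|/|a|)$.
\end{lemma}

\begin{proof}
By homogeneity and rotation, we may fix a unit vector $a$. The ratio of the two
sides is continuous and positive for $b\ne0$, by strict convexity. It tends to
$1$ as $|b|\to\infty$. It stays between positive constants as $b\to0$, because
the Hessian of $|\cdot|^r$ at $a$ is positive definite.
\end{proof}

\begin{lemma}\label{hlem}
Let $t\in\R$, $s\ge0$ and $\tau,\eta\in(0,1]$. Then
\begin{gather*}
 m\,h(t)\le th'(t)\le\gamma h(t),\qquad
 \tau^\gamma h(t)\le h(\tau t)\le\tau^mh(t),\\
 |h'(t)|s\le\eta h(t)+C_\eta h(s),\qquad
 |h'(t)|s\le C_\eta h(t)+\eta h(s).
\end{gather*}
\end{lemma}

\begin{proof}
The first pair of inequalities is read off from the formula for $h$, and the
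second follows by integrating $h'/h$. For $a>0$, the monotonicity of $h'$ gives
\[
 |h'(t)|\,as\le th'(t)+as\,h'(as)\le\gamma\big(h(t)+h(as)\big).
\]
Divide by $a$. Taking $a$ large gives the first inequality of the second line.
Taking $a$ small gives the other, because $h(as)/a\le a^{m-1}h(s)$ for $a\le1$.
\end{proof}

\end{document}
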